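\documentclass[12pt]{amsart}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
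\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\pH}{{}^{p}\mathcal{H}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Depth and Cohomological Dimension of Binomial Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Peskine--Szpiro vanishing theorem for binomial ideals in characteristic zero. If $I$ is a nonzero proper binomial ideal in a polynomial ring $R$, then $\cd(I)\leq 2\pd(R/I)-1$. Binomial edge ideals show that this bound is optimal for every projective dimension. We deduce that Barth's Lefschetz theorem holds for arithmetically Cohen-Macaulay binomial schemes with arbitrary singularities. We also give a formula for the cohomological dimension of any binomial ideal over $\CC$.
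\end{abstract}

\maketitle

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{{\bf MSC Classes:} 13D45, 13F65, 14B15, 05E40.}
\footnotetext{{\bf Key Words:} Binomial Ideals, Cohomological Dimension, Depth, Binomial Edge Ideals, \& Lefschetz Theorems.}
\renewcommand{\thefootnote}{\arabic{footnote}}

\section{Introduction}

A ring of large depth has a highly connected spectrum. The strongest algebraic form of this principle is due to Peskine and Szpiro \cite{PS}: if $I$ is an ideal in a polynomial ring $R$ in $N$ variables over a field of positive characteristic, then
\begin{equation}\label{EqPS}
\cd(I)\leq \pd(R/I).
\end{equation}
Here $\cd(I)$ is the largest $i$ with $H^i_I(R)\neq 0$. In characteristic zero, \eqref{EqPS} holds for monomial ideals \cite{Lyu}. It also holds when $\pd(R/I)\geq N-3$, by work of Ogus \cite{Ogus}, Varbaro \cite{Varbaro}, and Dao and Takagi \cite{DT}. In general, no function of $\pd(R/I)$ bounds $\cd(I)$: the maximal minors of a generic $t\times(t+1)$ matrix have $\pd(R/I)=2$ and $\cd(I)=t+1$ \cite{BS}.

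This failure is already visible for the binomial edge ideal $\cJ_G$ of a graph \cite{HHHKR,Ohtani}. Banerjee and N\'u\~nez-Betancourt \cite{BNB} showed that $\pd(R/\cJ_G)\geq n+\ell-2$ for a connected graph on $n$ vertices that is $\ell$-vertex-connected and not complete. They bound $\cd(\cJ_G)$ from below and apply \eqref{EqPS}. In characteristic zero they must first reduce modulo a prime, because \eqref{EqPS} is not available there. Indeed, the complete graph has $\pd(R/\cJ_G)=n-1$ and $\cd(\cJ_G)=2n-3$. Since then, the local cohomology of $R/\cJ_G$ has been described \cite{AM}, the Cohen-Macaulay graphs have been characterized \cite{BMS}, and $\cd(\cJ_G)$ has been studied in its own right \cite{Kat}.

We determine how badly \eqref{EqPS} can fail for binomial ideals. The answer is that complete graphs are the worst case, among all binomial ideals in any number of variables.

\begin{theoremx}[see Theorem \ref{ThmMain}]\label{MainA}
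Let $R$ be a polynomial ring over a field of characteristic zero. Let $I$ be a nonzero proper ideal that has the same radical as a binomial ideal. Then,
$$\cd(I)\leq 2\pd(R/I)-1.$$
\end{theoremx}

We make no assumption on the coefficients, the grading, or the singularities. The precise result is $\cd(I)\leq\pd(R/I)+\max\{b-1,0\}$, where $b\leq \pd(R/I)$ is the largest codimension of $V(I)$ inside a coordinate torus that it meets. Monomial ideals are the case $b=0$. Every pair $(\pd,\cd)$ with $1\leq \pd\leq\cd\leq 2\pd-1$ occurs for a Cohen-Macaulay binomial edge ideal (see Proposition \ref{PropSharp}).

For a smooth projective variety of codimension $c$, the bound $2c-1$ corresponds to Barth's theorem \cite{Barth,Ogus}. Theorem \ref{MainA} lets us trade smoothness for depth.

\begin{theoremx}[see Theorem \ref{ThmBarth}]\label{MainB}
Let $Z\subsetneq\PP^r_\CC$ be defined by a homogeneous binomial ideal $I$. Then, $H^j(\PP^r,\QQ)\to H^j(Z,\QQ)$ is an isomorphism for $j\leq r-2\pd(R/I)$. If $R/I$ is Cohen-Macaulay, this is Barth's range $j\leq 2\dim Z-r$.
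\end{theoremx}

Musta\c{t}\u{a} and Popa \cite{MP} expressed $\cd(I)$ through the depths of all the Du Bois complexes of $V(I)$. The depth of $R/I$ controls only the zeroth one \cite{KS}. Burke \cite{Burke} has recently related these depths and extended the results of Ogus and of Dao and Takagi, and Kim and Venkatesh \cite{KV} have studied the local cohomology of normal toric varieties. We are not aware of an earlier bound for binomial ideals that depends only on the projective dimension.

The proof of Theorem \ref{MainA} has three steps. First, we compute each Hodge piece of the compactly supported cohomology of a binomial variety on its set of absolute values (see Proposition \ref{PropHodge}). For toric varieties this is classical \cite{Danilov,Fulton}. Second, we show that the lowest Hodge pieces of suitable \emph{cyclic covers} control all the Hodge pieces of the variety itself (see Lemmas \ref{LemCover} and \ref{LemResolution}). This is the main new point, and it is how depth reaches the higher Hodge pieces. Third, we show that such covers detect $\cd(I)$, in the spirit of the Mellin transform of Gabber and Loeser \cite{GL}. This step also yields an exact formula for $\cd(I)$ (see Theorem \ref{ThmFormula}).

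In the last section we prove Theorem \ref{MainB}, discuss the sharpness and the limits of our results, and return to graphs.

\section{Background}

Here we fix notation and state the results that we use without proof. Throughout, $R=K[z_1,\ldots,z_N]$ and $[N]=\{1,\ldots,N\}$. We take $K=\CC$ unless we say otherwise. Varieties may be reducible and carry the classical topology. Cohomology has coefficients in $\CC$ unless others are indicated. For $A\subseteq[N]$, we write $D_A\subseteq \CC^N$ for the affine open set where $\prod_{i\in A}z_i\neq0$.

\subsection{Cohomological dimension and perverse sheaves}

We write $\pH^m$ for perverse cohomology and refer to \cite{Achar,BBD} for this theory. The first result is the topological form of a theorem of Ogus \cite{Ogus}.

\begin{theorem}[{\cite[Theorem 1]{RSW}, see also \cite[Section 3]{BBLSZ}}]\label{ThmOgus}
Let $I\subsetneq R$ and $X=V(I)$. Then, $\cd(I)=N-\min\{m:\pH^m(\CC_X)\neq0\}$.
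\end{theorem}

\begin{theorem}[{Artin vanishing \cite[Section 4.1]{BBD}}]\label{ThmArtin}
Let $Y$ be an affine variety, and $\cF$ a bounded constructible complex with $\pH^i(\cF)=0$ for $i<m$. Then, $H^i_c(Y,\cF)=0$ for $i<m$. Consequently, $H^m_c(Y,\cF)=H^0_c(Y,\pH^m(\cF))$, and $H^0_c(Y,-)$ is left exact on perverse sheaves.
\end{theorem}

\begin{proposition}[{see \cite[Section 6.2]{Achar}}]\label{PropEquiv}
Let a connected algebraic torus act on a variety with finitely many orbits. Then, every composition factor of an equivariant perverse sheaf is the intermediate extension of $\cN[\dim Z]$, where $Z$ is an orbit and $\cN$ is a rank one local system of finite order on $Z$.
\end{proposition}

\subsection{The Hodge filtration}

The groups $H^i_c(Y)$ of a variety $Y$ carry a decreasing Hodge filtration $F^\bullet$ with $F^0=H^i_c(Y)$. The long exact sequence of an open subset and its complement remains exact modulo $F^{j}$, for every $j$. If $Y$ is a torus of dimension $d$, then $H^{d+j}_c(Y)$ has Hodge type $(j,j)$. We refer to \cite{PeSt} for these facts.

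\begin{theorem}[{see \cite[Section 4]{Kovacs}}]\label{ThmDB}
Let $\overline{Y}$ be a projective variety, $u:Y\to \overline{Y}$ an open subset, and $\cI$ the ideal sheaf of its reduced complement. Then, the projection $H^i_c(Y)\to\Gr^0_FH^i_c(Y)$ factors through the map $H^i_c(Y)\to H^i(\overline{Y},\cI)$ induced by $u_!\CC\to\cI$.
\end{theorem}

\subsection{Binomial varieties}

A \emph{binomial} is a polynomial with at most two terms, and a \emph{binomial variety} is a nonempty zero set of binomials. The \emph{support} of a point is the set of indices of its nonzero coordinates. Let $T_\sigma\cong(\CC^*)^\sigma$ be the set of points with support $\sigma$.

\begin{definition}\label{DefStrata}
Let $X\subseteq\CC^N$ be a binomial variety. We set $X_\sigma=X\cap T_\sigma$, and we let $\cP$ be the poset of those $\sigma\subseteq[N]$ with $X_\sigma\neq\varnothing$. We define
$$b(X)=\max\{|\sigma|-\dim X_\sigma:\sigma\in\cP\}.$$
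\end{definition}

The following description of the strata is standard (see \cite{ES}). Fix binomial equations for $X$, and let $\sigma\in\cP$. No equation restricts to a single nonzero term on $T_\sigma$. Therefore, each equation either vanishes identically on $T_\sigma$, or has two terms and involves only the variables in $\sigma$. Those of the second kind can be written as $z^w=c$ with $w\in\ZZ^\sigma$ and $c\neq0$. Let
$$L_\sigma\subseteq\CC^\sigma\subseteq\CC^N$$
be the span of these vectors $w$. Each connected component of $X_\sigma$ is a translate of the subtorus of $T_\sigma$ with character group $\ZZ^\sigma/(\ZZ^\sigma\cap L_\sigma)$. In particular, $\dim L_\sigma=|\sigma|-\dim X_\sigma$, and $z^w$ is locally constant on $X_\sigma$ for every $w\in\ZZ^\sigma\cap L_\sigma$.

If $\sigma\subseteq\tau$ belong to $\cP$, then every equation $z^w=c$ for $\sigma$ is also an equation for $\tau$. Hence,
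\begin{equation}\label{EqProj}
L_\sigma\subseteq L_\tau,\quad\hbox{and the projection $T_\tau\to T_\sigma$ maps $X_\tau$ into $X_\sigma$.}
\end{equation}

\begin{lemma}\label{LemB}
If $X=V(I)$ is a binomial variety, then $b(X)\leq\pd(R/I)$.
\end{lemma}
\begin{proof}
By \eqref{EqProj}, $b(X)=\dim L_\sigma$ for some maximal $\sigma\in\cP$. Then, $X_\sigma=X\cap D_\sigma$ is open in $X$. Thus, $I$ has a minimal prime of height $N-|\sigma|+\dim L_\sigma\geq b(X)$. The height of a minimal prime of $I$ is at most $\pd(R/I)$.
\end{proof}

\section{Depth and cohomological dimension}

This section contains the proof of Theorem \ref{MainA}. We fix a binomial variety $X\subseteq\CC^N$ and keep the notation of Definition \ref{DefStrata}.

\subsection{Cohomology of binomial varieties}

Our first goal is to replace $X$ by a real space with linear algebra data attached to its strata. For $Y\subseteq\CC^N$, let $|Y|$ be the image of $Y$ under
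$$\rho(z)=(|z_1|,\ldots,|z_N|).$$
The map $\rho:X\to|X|$ is proper, and $|X|$ is closed in $\RR^N$. An equation $z^w=c$ splits into one condition on absolute values and one on arguments. Therefore,
\begin{equation}\label{EqProduct}
X_\sigma\cong|X_\sigma|\times\Theta_\sigma .
\end{equation}
Here $|X_\sigma|$ is a real affine space of dimension $\dim X_\sigma$ in logarithmic coordinates, and $\Theta_\sigma$ is a coset of a closed subgroup of $(S^1)^\sigma$. By \eqref{EqProj}, there are projections $\Theta_\tau\to\Theta_\sigma$ for $\sigma\subseteq\tau$.

\begin{definition}
A \emph{diagram} is a covariant functor $\Phi$ from $\cP$ to finite dimensional vector spaces. It defines a sheaf $\widetilde{\Phi}$ on $|X|$ as follows. A section assigns an element $s(r)\in\Phi(\supp r)$ to each point $r$, in such a way that $s(r')$ is the image of $s(r)$ for every $r'$ close to $r$. We set
$$h^i(\Phi)=H^i_c(|X|,\widetilde{\Phi}).$$
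\end{definition}

The stalk of $\widetilde\Phi$ at $r$ is $\Phi(\supp r)$. Hence, a short exact sequence of diagrams gives a long exact sequence of the spaces $h^i$. We apply tensor operations to diagrams pointwise. We need the following diagrams.
\begin{enumerate}
\item $V(\sigma)=\CC^\sigma$, its subdiagram $L(\sigma)=L_\sigma$, and $M=V/L$.
\item $E(\sigma)$ is the space of locally constant functions on $X_\sigma$, or equivalently on $\Theta_\sigma$. The maps are pullbacks along the projections in \eqref{EqProj}.
\item For $A\subseteq[N]$, $U_A(\sigma)$ is $\CC$ if $A\subseteq\sigma$, and $0$ otherwise.
\item For a subspace $W\subseteq\CC^N$, $U_W(\sigma)$ is $\CC$ if $W\subseteq L_\sigma$, and $0$ otherwise.
\end{enumerate}
In (3) and (4), the maps between nonzero values are identities. We note that
\begin{equation}\label{EqWedge}
U_A\otimes U_B=U_{A\cup B}\quad\hbox{and}\quad \Lambda^jV\cong\bigoplus_{|B|=j}U_B .
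\end{equation}

\begin{lemma}\label{LemDirect}
The sheaf $R^j\rho_*\CC_X$ is associated to the diagram $E\otimes\Lambda^jM$.
\end{lemma}
\begin{proof}
We identify $H^1((S^1)^\sigma)$ with $\CC^\sigma$. Each component of $\Theta_\sigma$ is a translate of a compact subtorus whose first cohomology is $\CC^\sigma/L_\sigma$. Thus, the cup product gives an isomorphism $E(\sigma)\otimes\Lambda^jM(\sigma)\cong H^j(\Theta_\sigma)$, which is natural in $\sigma$.

By \eqref{EqProj}, the formula $z\mapsto(z_i/|z_i|)_{i\in\sigma}$ defines a continuous map $\theta_\sigma:X\cap D_\sigma\to\Theta_\sigma$. Pulling back along $\theta_\sigma$, a class in $H^j(\Theta_\sigma)$ gives a section of $R^j\rho_*\CC_X$ over the open set $|X\cap D_\sigma|$. These sections are compatible with inclusions $\sigma\subseteq\tau$. Hence, they define a morphism from the sheaf of $E\otimes\Lambda^jM$ to $R^j\rho_*\CC_X$. If $r\in|X_\sigma|$, then $\theta_\sigma$ maps $\rho^{-1}(r)$ homeomorphically onto $\Theta_\sigma$. By proper base change, the morphism is an isomorphism on stalks.
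\end{proof}

\begin{proposition}\label{PropHodge}
For every $A\subseteq[N]$ and all $i,j\geq 0$, we have
$$\Gr^j_FH^{i+j}_c(X\cap D_A)\cong h^i(E\otimes U_A\otimes\Lambda^jM).$$
Moreover, $\Gr^j_FH^{m}_c(X\cap D_A)=0$ for $m<j$.
\end{proposition}
\begin{proof}
Let $Y\subseteq X$ be a locally closed union of strata $X_\sigma$. We claim that the composition
\begin{equation}\label{EqTrunc}
H^m_c(|Y|,\tau_{\leq j}R\rho_*\CC_Y)\to H^m_c(Y)\to H^m_c(Y)/F^{j+1}
\end{equation}
is an isomorphism for all $m$ and $j$.

Suppose first that $Y=X_\sigma$, and let $d=\dim X_\sigma$. By \eqref{EqProduct}, the source of \eqref{EqTrunc} is $H^m_c(Y)$ if $m-d\leq j$, and it is zero otherwise. The same holds for the target, because $H^m_c(Y)$ has Hodge type $(m-d,m-d)$.

In general, a stratum of $Y$ with minimal support is closed in $Y$. By proper base change, \eqref{EqTrunc} is compatible with the long exact sequences of this stratum and its complement. The claim follows from the Five Lemma, by induction on the number of strata.

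In particular, the first map in \eqref{EqTrunc} is always injective. Therefore, the truncation triangles give short exact sequences
$$0\to H^m_c(|Y|,\tau_{\leq j-1}R\rho_*\CC_Y)\to H^m_c(|Y|,\tau_{\leq j}R\rho_*\CC_Y)\to H^{m-j}_c(|Y|,R^j\rho_*\CC_Y)\to0.$$
Under \eqref{EqTrunc}, the injection is a section of $H^m_c(Y)/F^{j+1}\to H^m_c(Y)/F^j$. Hence, its cokernel is isomorphic to $\Gr^j_FH^m_c(Y)$. We now take $Y=X\cap D_A$ and use Lemma \ref{LemDirect}. Tensoring a diagram with $U_A$ corresponds to extending its sheaf by zero from $|Y|$.
\end{proof}

\subsection{Depth and vanishing}

We now bring depth into the picture. The first lemma does not involve binomials. It is a variant of an argument from the theory of Du Bois singularities (compare \cite{KS}), and we include a proof.

\begin{lemma}\label{LemDepth}
Let $Y$ be an affine scheme of finite type over $\CC$ with depth at least $k$ at every closed point. Then, $\Gr^0_FH^i_c(Y)=0$ for $i<k$.
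\end{lemma}
\begin{proof}
Write $Y=\Spec(P/\mathfrak{a})$, where $P$ is a polynomial ring in $r$ variables. By the Auslander-Buchsbaum Formula, $\pd(P/\mathfrak{a})\leq r-k$. Let $u:Y\to\overline{Y}$ be the closure in $\PP^r$, and let $t=0$ be the hyperplane at infinity. Let $\cI$ be the ideal sheaf of $\overline{Y}\setminus Y$ in $\overline{Y}_{\rm red}$.

The section $t^{-m}$ of $\cO_{\overline{Y}}(-m)$ over $Y$ defines a map of sheaves in the classical topology, $u_!\CC\to\cO_{\overline{Y}}(-m)$. For every $m\geq1$, the natural map $u_!\CC\to\cI$ is the composition
$$u_!\CC\to\cO_{\overline{Y}}(-m)\xrightarrow{t^{m-1}}\cO_{\overline{Y}}(-1)\xrightarrow{\ t\ }\cI.$$
By Theorem \ref{ThmDB} and GAGA, it suffices to show that $H^i(\overline{Y},\cO(-m))\to H^i(\overline{Y},\cO(-1))$ is zero for $i<k$ and $m\gg0$. Its Serre dual is
$$\Ext^{r-i}_{\PP^r}(\cO_{\overline{Y}},\omega_{\PP^r}(1))\to\Ext^{r-i}_{\PP^r}(\cO_{\overline{Y}},\omega_{\PP^r}(m)).$$
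The direct limit of the targets is $\Ext^{r-i}_P(P/\mathfrak{a},P)$, which vanishes for $i<k$. Since the source has finite dimension, the map is zero for $m\gg0$.
\end{proof}

For the rest of this subsection, $I\subseteq R$ is any ideal with $V(I)=X$, and
$$k=N-\pd(R/I),\qquad \beta=\max\{b(X)-1,0\}.$$
Applied to $X\cap D_A$, Lemma \ref{LemDepth} gives no direct information about the spaces $L_\sigma$. The next lemma shows that cyclic covers detect them.

\begin{lemma}\label{LemCover}
Let $A\subseteq[N]$, and let $W\subseteq\CC^N$ be a subspace spanned by integer vectors. Then, $h^i(E\otimes U_A\otimes U_W)=0$ for $i<k$.
\end{lemma}
\begin{proof}
We pick $w\in W\cap\ZZ^N$ outside of those subspaces $W\cap L_\sigma$ that are proper in $W$. Then, $W\subseteq L_\sigma$ if and only if $w\in L_\sigma$. This condition forces $\supp w\subseteq\sigma$. Therefore, we can enlarge $A$ so that $w\in\ZZ^A$, without changing $U_A\otimes U_W$.

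If $A\subseteq\sigma$ and $w\notin L_\sigma$, then $w$ has nonzero image in the free abelian group $\ZZ^\sigma/(\ZZ^\sigma\cap L_\sigma)$. We choose a prime number $q$ that divides none of these finitely many images. Let
$$Y=\Spec\ (R/I)[z_i^{-1}:i\in A][t]/(t^q-z^w).$$
This is a finite \'etale cover of an open subscheme of $\Spec(R/I)$. Hence, $Y$ has depth at least $k$ at every closed point, and $\Gr^0_FH^i_c(Y)=0$ for $i<k$ by Lemma \ref{LemDepth}.

As a set, $Y$ is the part of a binomial variety in $\CC^{N+1}$ that lies in $D_A$. Its strata are the preimages $Y_\sigma$ of the $X_\sigma$ with $A\subseteq\sigma$. Since $|t|=|z^w|^{1/q}$, the map $|Y|\to|X\cap D_A|$ is a homeomorphism. Let $E'(\sigma)$ be the space of locally constant functions on $Y_\sigma$ if $A\subseteq\sigma$, and zero otherwise. Proposition \ref{PropHodge} for $Y$, with $j=0$, gives $h^i(E')=0$ for $i<k$.

The $q$-th roots of unity $\zeta$ act on $Y$ by $t\mapsto\zeta t$. Let $E''\subseteq E'$ consist of the functions with $g(z,\zeta t)=\zeta g(z,t)$. This is a direct summand of the diagram $E'$. We compute it at $\sigma\supseteq A$.

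If $w\notin L_\sigma$, then $z^w$ is, up to a scalar, a character that is not a $q$-th power on each component of $X_\sigma$. Thus, the preimage of each component is connected, and $E''(\sigma)=0$.

If $w\in L_\sigma$, then $t^q=z^w$ is locally constant on $Y_\sigma$, and so is $t$. Thus, $E''(\sigma)=t\cdot E(\sigma)$.

The projections $Y_\tau\to Y_\sigma$ preserve $t$. Hence, $E''\cong E\otimes U_A\otimes U_W$ as diagrams, and the result follows.
\end{proof}

It remains to build the diagrams $\Lambda^jM$ out of those in Lemma \ref{LemCover}, with control on the number of steps. Let $\cL$ be the set of nonzero spaces $L_\sigma$, ordered by inclusion.

\begin{lemma}\label{LemResolution}
For every $a\geq1$, there is an exact sequence of diagrams
$$0\to P_{\beta}\to\cdots\to P_0\to\Sym^aL\to0$$
in which every $P_s$ is a finite direct sum of diagrams $U_W$ with $W\in\cL$.
\end{lemma}
\begin{proof}
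If $b(X)=0$, then $L=0$. We assume that $b(X)\geq1$. A functor $\Psi$ from $\cL$ to finite dimensional vector spaces defines the diagram $\sigma\mapsto\Psi(L_\sigma)$, where $\Psi(0)=0$. This construction is exact. The diagrams $\Sym^aL$ and $U_W$, with $W\in\cL$, arise in this way, so we can work on $\cL$.

For any $\Psi$, the transition maps give a surjection
$$\bigoplus_{W\in\cL}\Psi(W)\otimes U_W\to\Psi.$$
Suppose that $\Psi$ vanishes on the members of $\cL$ of dimension less than $e$. Then, the surjection is bijective on those of dimension at most $e$, and so its kernel vanishes on them. The members of $\cL$ have dimension between $1$ and $b(X)$. Starting with $e=1$, the kernel is zero after $b(X)=\beta+1$ steps.
\end{proof}

\begin{theorem}\label{ThmVanish}
For every $A\subseteq[N]$, we have $H^m_c(X\cap D_A)=0$ for $m<k-\beta$.
\end{theorem}
\begin{proof}
We use the following consequence of the long exact sequence. If $\Phi$ has a left resolution of length $s$ by diagrams with $h^i=0$ for $i<e$, then $h^i(\Phi)=0$ for $i<e-s$.

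We claim that, for all $a,c\geq0$,
\begin{equation}\label{EqSym}
h^i(E\otimes U_A\otimes\Sym^aL\otimes\Lambda^cV)=0\quad\hbox{for }i<k-\beta.
\end{equation}
By \eqref{EqWedge}, we can assume that $c=0$, after changing $A$. If $a=0$, the claim is Lemma \ref{LemCover} with $W=0$. If $a\geq1$, we tensor the resolution of Lemma \ref{LemResolution} with $E\otimes U_A$, and apply Lemma \ref{LemCover} to its terms.

The inclusion $L\subseteq V$ gives the exact Koszul complex of diagrams
$$0\to\Sym^jL\to\Sym^{j-1}L\otimes V\to\cdots\to L\otimes\Lambda^{j-1}V\to\Lambda^jV\to\Lambda^jM\to0.$$
It is a resolution of length $j$. By \eqref{EqSym}, we obtain $h^i(E\otimes U_A\otimes\Lambda^jM)=0$ for $i+j<k-\beta$. By Proposition \ref{PropHodge}, every Hodge piece of $H^m_c(X\cap D_A)$ vanishes for $m<k-\beta$.
\end{proof}

\subsection{Cohomological dimension of binomial ideals}

Theorem \ref{ThmVanish} is a global statement, whereas Theorem \ref{ThmOgus} involves every point of $X$. We bridge the gap with a second family of covers. For $A\subseteq[N]$ and $q\geq1$, let $\phi_{A,q}:\CC^N\to\CC^N$ raise the coordinates in $A$ to the $q$-th power and fix the others. We set
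$$X_{A,q}=\phi_{A,q}^{-1}(X)\cap D_A.$$

\begin{proposition}\label{PropDetect}
Let $X=V(I)$ be a binomial variety, and $m=N-\cd(I)$.
\begin{enumerate}
\item For all $A$ and $q$, we have $H^i_c(X_{A,q})=0$ for $i<m$.
\item There exists $A$ such that $H^m_c(X_{A,q})\neq0$ for every sufficiently divisible $q$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Theorem \ref{ThmOgus}, $\cF=\pH^m(\CC_X)$ is the lowest nonzero perverse cohomology sheaf of $\CC_X$. The variety $X_{A,q}$ is affine, and the map $\phi:X_{A,q}\to X$ induced by $\phi_{A,q}$ is \'etale. In particular, $\phi^*$ commutes with perverse cohomology. Theorem \ref{ThmArtin} gives (1), and also
$$H^m_c(X_{A,q})=H^0_c(X_{A,q},\phi^*\cF).$$

We pick a simple subobject $\cS\subseteq\cF$. The sheaf $\CC_X$ has a finite filtration whose quotients are the sheaves $u_!\CC_S$, where $u:S\to X$ is a connected component of a stratum. Hence, $\cS$ is a composition factor of $\pH^m(u_!\CC_S)$ for one such $S$. Now $S$ is an orbit of a connected subtorus of $(\CC^*)^N$, and its closure has finitely many orbits. The perverse sheaf $\pH^m(u_!\CC_S)$ is supported on this closure and is equivariant. By Proposition \ref{PropEquiv}, $\cS$ is the intermediate extension of $\cN[d]$, where $\cN$ has rank one and finite order on an orbit $Z$ of dimension $d$.

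The orbit $Z$ is a translate of a subtorus of $T_A$ for some $A$, so it is closed in $D_A$. Therefore, the restriction of $\cS$ to $X\cap D_A$ is $\cN[d]$, extended by zero. Let $q$ be a multiple of the order of $\cN$. The set $Z'=\phi^{-1}(Z)$ is a finite union of translates of the same subtorus. Each of them maps onto $Z$ by the $q$-th power map, so $\phi^*\cN$ is constant. By the left exactness in Theorem \ref{ThmArtin},
$$H^0_c(X_{A,q},\phi^*\cF)\supseteq H^0_c(X_{A,q},\phi^*\cS)=H^d_c(Z').$$
The last group is nonzero, because $Z'$ is a nonempty disjoint union of tori of dimension $d$.
\end{proof}

We can now prove the precise form of Theorem \ref{MainA}. Over an arbitrary field, $b(V(I))$ is computed over the algebraic closure.

\begin{theorem}\label{ThmMain}
Let $K$ be a field of characteristic zero. Let $I\subsetneq R=K[z_1,\ldots,z_N]$ be a nonzero ideal that has the same radical as a binomial ideal, and let $b=b(V(I))$. Then,
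$$\cd(I)\leq\pd(R/I)+\max\{b-1,0\}\leq2\pd(R/I)-1.$$
\end{theorem}
\begin{proof}
Both ideals are defined over a finitely generated subfield of $K$, which embeds in $\CC$. Extension of the ground field preserves $\cd$, $\pd$, $b$, and the property of having equal radicals, in both directions. Hence, we can assume that $K=\CC$.

Let $X=V(I)$ and $m=N-\cd(I)$. By Proposition \ref{PropDetect}, $H^m_c(X_{A,q})\neq0$ for some $A$ and $q$. Let $I'$ be the ideal obtained from $I$ by substituting $z_i^q$ for $z_i$, for every $i\in A$. The substitution is faithfully flat, so $\pd(R/I')=\pd(R/I)$. The zero set of $I'$ is the binomial variety $X'=\phi_{A,q}^{-1}(X)$. Each map $X'_\sigma\to X_\sigma$ is finite and surjective, so $b(X')=b$. Theorem \ref{ThmVanish} for $I'$ gives
$$m\geq N-\pd(R/I)-\max\{b-1,0\}.$$
This is the first inequality. The second follows from Lemma \ref{LemB}, because $\pd(R/I)\geq1$.
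\end{proof}

\begin{corollary}
Let $I$ be as in Theorem \ref{ThmMain}.
\begin{enumerate}
\item If $R/I$ is Cohen-Macaulay and every minimal prime of $I$ has height $c$, then $H^i_I(R)=0$ unless $c\leq i\leq2c-1$.
\item If $b(V(I))\leq1$, then $\cd(I)\leq\pd(R/I)$.
\end{enumerate}
\end{corollary}

The same arguments compute $\cd(I)$ exactly. Let $\mathsf{H}^j_{A,q}$ be the diagram whose value at $\sigma\supseteq A$ is the $j$-th cohomology of
$$\{\theta\in(S^1)^\sigma:\phi_{A,q}(\theta)\in\Theta_\sigma\},$$
and whose other values are zero. The maps are induced by the coordinate projections. This diagram is determined by the exponents and the coefficients of the binomials.

\begin{theorem}\label{ThmFormula}
Let $X=V(I)\subseteq\CC^N$ be a binomial variety. For every sufficiently divisible $q$,
$$\cd(I)=N-\min\left\{i+j: h^i(\mathsf{H}^j_{A,q})\neq0\hbox{ for some }A\subseteq[N]\right\}.$$
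\end{theorem}
\begin{proof}
The map $\phi_{A,q}$ induces a homeomorphism $|\phi_{A,q}^{-1}(X)|\to|X|$ that preserves supports. Proposition \ref{PropHodge} for $\phi_{A,q}^{-1}(X)$ gives $H^m_c(X_{A,q})\cong\bigoplus_{i+j=m}h^i(\mathsf{H}^j_{A,q})$. The result follows from Proposition \ref{PropDetect}.
\end{proof}

\section{Projective schemes and binomial edge ideals}

We close with a topological consequence and with examples that test our bounds.

\begin{theorem}\label{ThmBarth}
Let $I\subsetneq R=\CC[z_0,\ldots,z_r]$ be a nonzero homogeneous ideal that has the same radical as a binomial ideal. Let $Z\subseteq\PP^r$ be its zero set. Then,
$$H^j(\PP^r,\QQ)\to H^j(Z,\QQ)$$
is an isomorphism for $j\leq r-2\pd(R/I)$.
\end{theorem}
\begin{proof}
It suffices to use complex coefficients. Let $e=r-2\pd(R/I)$, which we can assume is nonnegative. Let $X$ be the affine cone over $Z$. By Theorem \ref{ThmVanish} and Lemma \ref{LemB}, $H^m_c(X)=0$ for $m\leq e+1$. Since $X$ is a cone, $H^m_c(X)\cong\widetilde{H}^{m-1}(X\setminus\{0\})$. Thus, $X\setminus\{0\}$ is nonempty and connected, and $H^j(X\setminus\{0\})=0$ for $1\leq j\leq e$.

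In particular, $H^0(Z)=\CC$. The Gysin sequence of the $\CC^*$-bundle $X\setminus\{0\}\to Z$ shows that the hyperplane class induces isomorphisms $H^{j-2}(Z)\to H^j(Z)$ for $1\leq j\leq e$. The result follows by induction on $j$.
\end{proof}

For a graph $G$ on $[n]$, recall that $\cJ_G$ is generated by the binomials $x_iy_j-x_jy_i$, where $\{i,j\}$ runs over the edges of $G$. In what follows, $R=K[x_1,\ldots,x_n,y_1,\ldots,y_n]$ and $K$ has characteristic zero.

\begin{example}\label{ExComplete}
Let $\cK_n$ be the complete graph, with $n\geq2$. Then, $\cJ_{\cK_n}$ is the ideal of maximal minors of a generic $2\times n$ matrix. We have $\pd(R/\cJ_{\cK_n})=b=n-1$, and $\cd(\cJ_{\cK_n})=2n-3$ by \cite{BS}. Hence, both inequalities of Theorem \ref{ThmMain} are equalities. Adjoining $s$ new variables to the ring and to the ideal increases $\pd$ and $\cd$ by $s$, and does not change $b$. Thus, the first inequality is sharp for all $1\leq b\leq\pd$.

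The corresponding projective variety is $\PP^1\times\PP^{n-1}\subseteq\PP^{2n-1}$. Theorem \ref{ThmBarth} gives isomorphisms for $j\leq1$, and there is no isomorphism for $j=2$.
\end{example}

\begin{proposition}\label{PropSharp}
Let $1\leq a\leq c\leq2a-1$. Then, there is a graph $G$ such that $R/\cJ_G$ is Cohen-Macaulay, $\pd(R/\cJ_G)=a$, and $\cd(\cJ_G)=c$.
\end{proposition}
\begin{proof}
Let $G$ be the disjoint union of $\cK_m$ and $s$ edges, where $m=c-a+2$ and $s=2a-c-1$. Then, $R/\cJ_G$ is a tensor product over $K$ of Cohen-Macaulay rings. By the K\"unneth Formula, $\pd$ and $\cd$ are additive on sums of homogeneous ideals in disjoint variables. Example \ref{ExComplete} gives $\pd(R/\cJ_G)=m-1+s=a$ and $\cd(\cJ_G)=2m-3+s=c$.
\end{proof}

\begin{remark}
Theorem \ref{MainA} has content when $\pd(R/I)\leq N/2$, and it is strongest when $N$ is much larger than $\pd(R/I)$. Connected graphs lie at the edge of this range. They supply the extremal examples, but for them the inequality is elementary. Indeed, the generators of $\cJ_G$ lie in the Pl\"ucker algebra, which has dimension $2n-3$. By Noether normalization, $\cd(\cJ_G)\leq2n-3$, while $\pd(R/\cJ_G)\geq n-1$. If $G$ is $\ell$-vertex-connected and not complete, the theorem of Banerjee and N\'u\~nez-Betancourt \cite{BNB} improves this to
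$$\cd(\cJ_G)\leq2\pd(R/\cJ_G)-2\ell+1.$$
In this sense, vertex connectivity keeps such a graph away from the extremal case.
\end{remark}

Our proof depends on \eqref{EqProj}, which fails for polynomials with three terms. The maximal minors of a generic $m\times n$ matrix, with $m\leq n$, have $m!$ terms and satisfy $\cd=m(\pd-1)+1$ \cite{BS}. This suggests a question that we cannot answer for $t\geq3$.

\begin{question}
Is there a constant $C_t$ such that, in characteristic zero, $\cd(I)\leq C_t\pd(R/I)$ for every ideal generated by polynomials with at most $t$ terms?
\end{question}

\end{document}
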